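\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{example}[theorem]{Example}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\nm}[1]{\lVert #1\rVert}

\begin{document}

\title{Instability of Orthogonal Greedy Multilinear Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the orthogonal greedy algorithm over the dictionary of all separable
functions of $d$ variables, or all rank-$1$ tensors of order $d$. Lim and Comon
asked whether its error can be bounded by a multiple of the best rank-$r$ error,
with no assumption on coherence. We show that the answer is negative for every
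$d\ge3$, even if any polynomial number of iterations and any polynomial factor
are allowed. There are tensors within $e^{-\sqrt r}$ of rank $r$ whose residual
has norm at least $1$ for $r^{c\log r}$ iterations, however ties are broken. The
cause is the orthogonalization itself: on the same tensors, plain deflation
reaches error $2e^{-\sqrt r}$ in $r^3$ iterations. We also show that a bound of
the requested kind does hold at exponential cost, either in the factor or in the
number of iterations. The lower bound comes from tensors that make the algorithm
solve an ill-conditioned linear system, and thereby amplify noise into a larger
tensor of the same kind.
\end{abstract}

\section{Introduction}\label{sec:intro}

\IEEEPARstart{A}{function} of $d$ variables can be approximated by a short sum
of separable functions by alternating two operations:
\begin{itemize}
\item \textbf{Selection:} finding the separable function most correlated with
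the current residual,
\[
u_m\in\operatorname{argmax}\bigl\{\lvert\ip{f_{m-1}}{u}\rvert:
u=\varphi_1\otimes\dots\otimes\varphi_d,\ \nm{\varphi_k}=1\bigr\}.
\]
\item \textbf{Projection:} refitting all the coefficients by least squares,
\[
f_m=f-\pi_{\operatorname{span}(u_1,\dots,u_m)}f,\qquad f_0=f.
\]
\end{itemize}
Here $\pi_V$ is the orthogonal projector onto $V$. This is the \textit{orthogonal
greedy algorithm} (\textsc{oga}), also called orthogonal matching pursuit. It is
used for low-rank tensor learning \cite{YMS} and for high-dimensional partial
differential equations \cite{LLM}. Its natural benchmark is
\[
\sigma_r(f)=\inf\{\nm{f-h}:\operatorname{rank}(h)\le r\},
\]
where the rank is the least number of separable summands. When $d=2$ the
algorithm computes the singular value decomposition, and $\nm{f_r}=\sigma_r(f)$.

For $d\ge3$ the infimum need not be attained, and one hopes instead for a
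\textit{Lebesgue-type inequality}
\begin{equation}\label{eq:leb}
\nm{f_{m(r)}}\le C(r)\,\sigma_r(f).
\end{equation}
Such inequalities are known for dictionaries of small coherence, with
$m(r)=r$ and $C(r)=O(\sqrt r)$ \cite{GMS,Tropp}, or with constant $C(r)$ and
$m(r)=r\log r$ \cite{DET} or $m(r)=2r$ \cite{Liv}. They extend to dictionaries with
the restricted isometry property \cite{Zhang}; see the survey \cite{Tem}. Lim and
Comon \cite[Section~VIII-E]{LC} applied the coherence bounds to incoherent
families of separable functions. They raised the problem of dropping the
coherence and proving \eqref{eq:leb} for the full dictionary.

We will show that this is impossible, and by a wide margin. For every $d\ge3$ and
all large $r$ there is an $f$ with
\begin{equation}\label{eq:intro}
\sigma_r(f)\le e^{-\sqrt r}\qquad\text{and}\qquad
\nm{f_m}\ge1\quad\text{for all }m\le r^{c\log r}.
\end{equation}
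No computational hardness is involved, since every selection is exact. In the
other direction, we will show that \eqref{eq:leb} holds with $m(r)=r^d$ and
$C(r)=r^{O(dr^d)}$. So a Lebesgue-type inequality exists, but a polynomial one
does not.

The projection is usually regarded as an improvement. On the convex hull of a
dictionary it gives the rate $m^{-1/2}$ or better \cite{DT,BCDD,SX}, which the
algorithm without projection does not attain in general. On the tensors in
\eqref{eq:intro} the comparison is reversed.

Earlier work on greedy tensor approximation gives linear convergence at rates
that depend on the ambient dimensions \cite{YMS}, and stability for nearly
orthogonally decomposable tensors \cite{MHG}. Subtracting a best rank-$1$
approximation may increase the rank \cite{SC}, and the tensors that can be
deflated in any order are described in \cite{RHST}. The closest negative result
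that we know is Derksen's analysis of the matrix multiplication tensor
\cite{Der}. It implies that the \textsc{oga} can take $n^3$ steps on a tensor of
rank $O(n^{2.81})$, which is compatible with a polynomial $m(r)$. We borrow
orthogonality in two modes from \cite{Der,RHST}, and our ill-conditioned system
is modeled on Kahan's example for pivoted triangular factorization \cite{Kahan}.

\section{Greedy multilinear approximations}\label{sec:greedy}

Let $\HH_k=L^2(X_k)$, $k=1,\dots,d$, be infinite-dimensional spaces of real or
complex functions, and let $f\in\HH_1\otimes\dots\otimes\HH_d$. We call $k$ a
\textit{mode}, and a rank-$1$ tensor of unit norm an \textit{atom}. The spectral
norm $\nm{f}_\sigma$ is the maximum of $\lvert\ip{f}{u}\rvert$ over all atoms $u$.
All our results hold for every choice of maximizers in the selection step.

\begin{theorem}[No polynomial Lebesgue-type inequality]\label{thm:main}
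There is an absolute constant $c>0$ such that, for every $d\ge3$ and all
sufficiently large $r$, some finite-dimensional real tensor $f$ of order $d$
satisfies $\nm f\le e^{r/4}$ and \eqref{eq:intro}.
\end{theorem}

We first establish the two positive results that put this in context. If
$V=V_1\otimes\dots\otimes V_d$ with $\dim V_k\le r$, then every element of $V$ is a
sum of $r^{d-1}$ orthogonal rank-$1$ terms. Hence, for every $F$,
\begin{equation}\label{eq:ratio}
\nm{F}_\sigma\ge\nm{\pi_VF}_\sigma\ge r^{-(d-1)/2}\nm{\pi_VF}.
\end{equation}
Every tensor of rank at most $r$ lies in such a $V$.

\begin{theorem}[Lebesgue-type inequality at exponential cost]\label{thm:upper}
Let $d,r\ge2$ and $n=r^d$. For an absolute constant $C$ and every $f$,
\[
\nm{f_n}\le r^{Cdn}\sigma_r(f),\qquad
\nm{f_m}\le2\sigma_r(f)\quad\text{for }m\ge r^{Cdn}.
\]
\end{theorem}

\begin{proof}
Let $h\in V$ have rank at most $r$, with $V$ as above. Put
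$e_j=\nm{f_j-\pi_Vf_j}$, so that $e_0\le\nm{f-h}$. Put $\theta=2r^{(d-1)/2}$ and
$\eta^{-1}=2(n+1)d\theta(2\theta)^{n+1}$, and let $J$ be the first index with
$e_J\ge\eta\nm{f_J}$.

For $j<J$, \eqref{eq:ratio} gives $\nm{f_j}_\sigma\ge\nm{f_j}/\theta$. So $u_{j+1}$
is at distance at least $1/\theta$ from the span of its predecessors. Back
substitution then gives
\begin{equation}\label{eq:back}
\lvert c_i\rvert\le(2\theta)^{m-i+1}\nm{c_1u_1+\dots+c_mu_m},\qquad i\le m\le J.
\end{equation}
Each factor of $u_{j+1}$ is, up to a phase, the contraction of
$f_j/\nm{f_j}_\sigma$ with the other factors. Therefore
$\operatorname{dist}(u_{j+1},V)\le d\theta e_j/\nm{f_j}$. If $J>n$, then
$u_1,\dots,u_{n+1}$ lie within $d\theta\eta$ of a space of dimension at most $n$,
contradicting \eqref{eq:back}. So $J\le n$.

Write $f_m=f-\sum_{i\le m}c_iu_i$. Applying \eqref{eq:back} to $f_{i-1}-f_m$ gives
$\lvert c_i\rvert\le(2\theta)^{m-i+1}\nm{f_{i-1}}$. Hence
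$e_m\le e_0+d\theta\sum_{i\le m}(2\theta)^{m-i+1}e_{i-1}$ for $m\le J$, and by
induction $e_m\le(8d\theta^2)^me_0$. The first claim follows from
$\nm{f_n}\le\nm{f_J}\le e_J/\eta$.

For the second we use the standard argument of \cite{DT,BCDD}. We may assume
$\sigma=\sigma_r(f)>0$ and $\nm{f-h}\le3\sigma/2$. The tensor $h'=h-(f-f_n)$ has
rank at most $2n$ and norm at most $r^{O(dn)}\sigma$. So it is a combination of
atoms whose coefficients have $\ell^1$-norm at most $r^{O(dn)}\sigma$. For $m\ge n$
we have $\nm{f_m}^2=\ip{f_m}{h'}+\ip{f_m}{f-h}$. As long as $\nm{f_m}\ge2\sigma$,
this gives $\nm{f_m}_\sigma\ge r^{-O(dn)}\sigma$, and the next step lowers
$\nm{f_m}^2$ by at least $\nm{f_m}_\sigma^2$.
\end{proof}

The \textit{pure greedy algorithm}, or plain deflation, makes the same kind of
selection but sets $f'_m=f'_{m-1}-\ip{f'_{m-1}}{u_m}u_m$. The following
elementary bound is included only for comparison.

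\begin{proposition}\label{prop:pga}
The pure greedy algorithm satisfies
$\nm{f'_m}^2\le d\sigma_r(f)^2+e^{-m/r^{d-1}}\nm f^2$.
\end{proposition}

\begin{proof}
Take $h\in V$ as above. When $f'_{m-1}$ is viewed as a matrix with rows indexed
by mode $k$, one step multiplies it on the right by an orthogonal projector. So
the norm of its component orthogonal to $V_k$ in mode $k$ never increases, and
$\nm{f'_m-\pi_Vf'_m}^2\le d\nm{f-h}^2$. By \eqref{eq:ratio}, each step multiplies
$\nm{f'_m}^2-d\nm{f-h}^2$, while positive, by at most $1-r^{1-d}$.
\end{proof}

It suffices to prove Theorem~\ref{thm:main} for $d=3$, since taking the tensor
product with fixed unit vectors changes neither algorithm. Proposition~\ref{prop:pga}
then shows that $\nm{f'_m}\le2e^{-\sqrt r}$ for $m=r^3$ on our examples.

The idea of the proof is as follows. Noise of size $\varepsilon$ tilts a selected
atom by about $\varepsilon/\lambda$, where $\lambda$ is its correlation with the
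residual. If later projections give this atom a coefficient $c$, the tilt leaves
an error of about $\varepsilon c/\lambda$. We build tensors, called
\textit{machines}, for which $c/\lambda$ is exponentially large at many atoms.
Suitable tiny noise is then turned into any prescribed tensor, and in
particular into another machine. Three such steps multiply the size of the
machine by a power of $r$, and we can afford about $\log r$ steps.

\section{Stability of best rank-$1$ approximations}\label{sec:peaks}

From now on $d=3$. For an atom $a$, let $T_a$ be the span of the tensors obtained
by replacing one factor of $a$ with a vector orthogonal to it, and let
$\Pi_a=\pi_{T_a}$. A \textit{box} is a subspace $V_1\otimes V_2\otimes V_3$. Two
atoms or boxes are \textit{$j$-orthogonal} if they are orthogonal in at least $j$
modes. We will use two facts repeatedly. If $a$ is $2$-orthogonal to a box, then
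$T_a$ is orthogonal to that box. The spectral norm of a sum of tensors lying in
mutually $3$-orthogonal boxes is the largest of their spectral norms.

Fix $\beta\in\F_{16}\setminus\F_4$. Given real orthonormal vectors indexed by
$\F_{16}$ in each mode, a \textit{block} consists of the $256$ \textit{points}
\[
e_z\otimes e_{\beta z+s}\otimes e_{(1+\beta)z+s},\qquad z,s\in\F_{16}.
\]
These are the coordinate tensors whose three indices sum to zero. The $16$ points
with a given $s$ form a \textit{string}, and use each coordinate once. A point is
\textit{ordinary} if $s\in\F_4$, and is a \textit{guard} otherwise. The guards are
covered by three cosets of $\F_4$. For each coset we form a \textit{quadruple},
the sum of its four strings with coefficients $4,-3,-2,1$.

A combination of the points of a block is \textit{balanced} if, for each
coordinate of each mode, the coefficients of the points using that coordinate sum
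to zero. Quadruples are balanced.

\begin{lemma}\label{lem:balance}
For each ordinary point $x$ there is a balanced $\hat x$ such that $\hat x-x$ is a
real combination of guards.
\end{lemma}

\begin{proof}
By duality, it suffices to show that a function
$\xi_1(z)+\xi_2(\beta z+s)+\xi_3((1+\beta)z+s)$ that vanishes on the guards is zero.
Expand it in additive characters of $z$. Each coefficient is a combination of at
most three characters of $s$, and is supported on at most four values of $s$. A
nonzero such combination has support of size at least $16/3$ \cite{DS}.
\end{proof}

\begin{definition}\label{def:simple}
A real tensor $F^0$ is \textbf{simple of height $\lambda$} in either of two cases.
\begin{enumerate}[\upshape (i)]
\item It is a combination of mutually $3$-orthogonal atoms, and the largest
coefficient has modulus $\lambda$. Its \textbf{peaks} are the atoms whose
coefficients have modulus at least $0.9\lambda$.
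\item It is a sum over mutually $3$-orthogonal blocks, and in each block it is
supported on the strings of one quadruple. Its coefficients have modulus $\lambda$
on a nonempty set of \textbf{peaks}, which meets at most one string per block,
and at most $0.75\lambda$ elsewhere.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:peaks}
There is an absolute constant $\kappa>0$ with the following property. Let
$F=F^0+F^1$ be real, where $F^0$ is simple of height $\lambda$,
$\nm{F^1}_\sigma\le\kappa\lambda$, and $F^1\perp T_a$ for every peak $a$. If
$\nm\Delta\le\kappa\lambda$, then every atom maximizing $\lvert\ip{F+\Delta}{\cdot}\rvert$
equals, up to a phase, $a+\tau+O(\nm\tau^2)$, where $a$ is a peak, $\tau\in T_a$, and
\[
\tau=D_a^{-1}\Pi_a\Delta+O(\nm\Delta^2/\lambda^2).
\]
The real-linear operator $D_a$ depends only on $F$ and $a$, and
$\nm{D_a^{-1}}=O(1/\lambda)$. It acts as the scalar $\ip Fa$ on tensors obtained
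by replacing a factor of $a$ with a vector orthogonal to all of $F$ in that mode.
\end{lemma}

\begin{proof}
We first claim that, for every atom $u=u_1\otimes u_2\otimes u_3$,
\begin{equation}\label{eq:omega}
\lvert\ip{F^0}{u}\rvert^2\le\sum_{i,j}\omega_{ij}\lvert u_2(i)\rvert^2\lvert u_3(j)\rvert^2 .
\end{equation}
Here $\omega_{ij}=\ip{F^0}{a}^2$ if $i,j$ are the last two coordinates of a peak $a$.
For all other pairs $\omega_{ij}\le0.81\lambda^2$, and
$\omega_{ij}\le0.75\lambda^2$ if the pair shares exactly one coordinate with a peak.
In case (i) this is the Cauchy--Schwarz inequality in mode $1$. In case (ii), let
$F_{zs}$ be the coefficients in one block. The same inequality and the
arithmetic-geometric mean inequality bound the contribution of this block by
\[
\sum_{z,s,s'}\lvert F_{zs}F_{zs'}\rvert\,\lvert u_2(\beta z+s)\rvert^2\,
\lvert u_3((1+\beta)z+s')\rvert^2 .
\]
The map $(z,s,s')\mapsto(\beta z+s,(1+\beta)z+s')$ is injective when $s,s'$ range
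over a coset of $\F_4$, because $(1+\beta)/\beta\notin\F_4$. This proves the claim.

Suppose $\lvert\ip{F^0}{u}\rvert\ge(1-O(\kappa))\lambda$, as holds for a maximizer
for $F+\Delta$. By \eqref{eq:omega}, the pairs belonging to peaks carry mass
$1-O(\kappa)$. Distinct peaks share no coordinate, so $u_2$ and $u_3$ are within
$O(\sqrt\kappa)$ of the factors of one peak $a$, up to phases. Contracting $F^0$
with these two factors gives a multiple of $a_1$. So $u_1$ is close to $a_1$ as well,
at a distance that tends to $0$ with $\kappa$.

Write $u$ as a multiple of $\bigotimes_k(a_k+\tau_k)$ with $\tau_k\perp a_k$. Let
$\tau$ be the part of this product that is linear in the $\tau_k$, and $q(\tau)$ the
quadratic part. Define the self-adjoint real-linear operator $D_a$ by
\[
\operatorname{Re}\ip{D_a\tau}{\tau}=\ip Fa\nm\tau^2-2\operatorname{Re}\ip{F}{q(\tau)} .
\]
Assume without loss of generality that $\ip Fa>0$. As $F\perp T_a$, this form is
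minus the Hessian of $\lvert\ip F\cdot\rvert$ at $a$. For $F=F^0$, it is at least
$c\lambda(\nm{\tau_2}^2+\nm{\tau_3}^2)$ by \eqref{eq:omega}, and at least
$0.9\lambda\nm{\tau_1}^2-O(\lambda\nm\tau(\nm{\tau_2}+\nm{\tau_3}))$ by its
definition. So it is at least $c'\lambda\nm\tau^2$. Adding $F^1$ changes it by
$O(\kappa\lambda\nm\tau^2)$, which proves the bound on $D_a^{-1}$ for small $\kappa$.
The stationarity equations at $u$ read
$D_a\tau=\Pi_a\Delta+O(\lambda\nm\tau^2+\nm\Delta\nm\tau)$, and the formula for $\tau$
follows. The last assertion is clear from the definition of $D_a$.
\end{proof}

\begin{example}[Low rank with many selections]\label{ex:latin}
Let $b$ be a power of $2$, and let $t\mapsto[t]$ number $\F_b$ from $0$ to $b-1$.
Put $\mathcal L=\{t\in\F_b^3:t_1+t_2+t_3=0\}$. For diagonal matrices
$\Lambda,\Lambda'$ with entries $\rho^{b[t]}$ and $\rho^{[t]}$,
\begin{equation}\label{eq:latin}
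\sum_{t\in\mathcal L}\rho^{b[t_1]+[t_2]}\,e_{t_1}\otimes e_{t_2}\otimes e_{t_3}
=\frac1b\sum_\chi\Lambda\chi\otimes\Lambda'\chi\otimes\chi ,
\end{equation}
where $\chi$ runs over the additive characters of $\F_b$. This tensor has rank $b$.
For small $\rho>0$, Lemma~\ref{lem:peaks} shows that the \textsc{oga} selects its
$b^2$ terms one by one.
\end{example}

\section{Linear equations via Latin squares}\label{sec:network}

We now describe atoms whose selection imposes prescribed linear equations on the
residual. Fix absolute integers $m_1,m_2,K$ with
\begin{equation}\label{eq:constants}
128/\sqrt{m_1}\le\kappa/3,\qquad m_2\ge m_1,\qquad 2/\sqrt{m_2}\le\kappa/m_1,\qquad
\mu:=K/m_2\ge4\cdot10^4 .
\end{equation}
Let $\Omega$ be an elementary abelian $2$-group of absolute size, large enough for
the choices below. Fix independent characters $\psi_i,\psi_i'$ of $\Omega$,
$i=1,2,3$. Put $\mathcal G=\F_{16}\times\Omega\times\F_8$ and $N=\lvert\mathcal G\rvert$.

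\subsection{Cells and networks}

A \textit{cell} has $N$ coordinates in each mode, indexed by $\mathcal G$. Its
points are the $N^2$ triples of coordinates with sum zero. Fixing the components
in $\Omega\times\F_8$ partitions the points into blocks. Fix
$\beta'\in\F_8\setminus\{0,1\}$. For $z\in\F_8$, the points whose components in $\F_8$
are $(z,\beta'z,(1+\beta')z)$ form a \textit{square}. The eight squares use
disjoint coordinates, and a point with two coordinates in a square belongs to it.

Let $\ell\ge1$, and let $b\ge K$ be a power of $2$. A \textit{network} has one cell
for each of the following equations, where $1\le j\le2\ell$:
\begin{align}
&Y_j+J_{j-1,5}+J_{j-1,7}+J_{j-1,9}-J_{j,1}-J_{j,3}+W_{j,1}=0
&&\text{(main cell $j$)},\nonumber\\
&J_{j,i}-J_{j,i+1}=0,\quad1\le i<K&&\text{(copy cells)},\label{eq:network}\\
&W_{j,i}-W_{j,i+1}=0,\quad1\le i\le b&&\text{(tail cells)}.\nonumber
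\end{align}
The terms $J_{0,i}$ and $W_{j,b+1}$ are omitted. The equations say that all
$W_{j,i}$ vanish, that $J_{j,i}=J_j$ does not depend on $i$, and that
$Y_j=2J_j-3J_{j-1}$.

We call the $J_{j,i}$ and $W_{j,i}$ \textit{variables}. Each variable is assigned a
square in every cell whose equation contains it. These squares are identified
through their components in $\F_{16}\times\Omega$, and no other coordinates are
identified. Cells that share a variable are \textit{linked}, and distance in the
network is measured by links. A variable lies in at most three cells, a cell has
at most six variables, and two cells share at most one. We single out three kinds
of points.
\begin{itemize}
\item The \textit{active set} of a variable consists of $m_2$ ordinary points of its
square, at which every $\psi_i$ is $1$ on the first coordinate and every $\psi'_i$
is $1$ on the second.
\item The \textit{reserve} of a cell consists of $m_1$ ordinary points with pairwise
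distinct coordinates, in a square that carries no variable. The points in the
reserves of main cells are called \textit{late}.
\item Each tail cell with $j\le\ell$ and $i$ even has a \textit{port}. This is an
ordinary point of the remaining square that carries no variable and no reserve.
\end{itemize}
A network has $2\ell(K+b)$ cells and $\ell b/2$ ports. No two cells with ports are
linked.

\subsection{Fourier atoms}

Each cell $\alpha$ has sign functions $s_1,s_2,s_3$ on its coordinates. Suppose
$\alpha$ is the $i$th cell containing a given variable. On the coordinates of that
square the signs are $(\pm\psi_i,\psi'_i,1)$, where $\pm$ is the coefficient of the
variable in the equation of $\alpha$. All other signs are $1$. For the $N$ characters
$\chi$ of $\mathcal G$, define the \textit{Fourier atoms} and the vector $h_\alpha$ by
\[
\phi_{\alpha,\chi}=\bigotimes_{k=1}^3\frac1{\sqrt N}\sum_{z\in\mathcal G}s_k(z)\chi(z)e_z,
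\qquad
h_\alpha=\sqrt N\sum_\chi\phi_{\alpha,\chi}=\sum_{x\in\alpha}(s_1s_2s_3)(x)\,x .
\]
Let $O_\alpha$ be the orthogonal complement of $h_\alpha$ in the span of the Fourier
atoms of $\alpha$.

Consider a combination of points supported on the active sets and the late
points. It is orthogonal to every $h_\alpha$ exactly when \eqref{eq:network} holds,
with each variable read as the sum of the coefficients on its active set, and $Y_j$
as the sum on the reserve of main cell $j$.

\section{Machines}\label{sec:machines}

We use the following conventions from here on. The number $r$ is large, and $b$ is
a power of $2$ within a factor $2$ of $r^{c_0}$. The letter $P$ denotes quantities
bounded by $b^{O(1)}$, and $c_0$ is so small that all of them are at most $r^{1/4}$.
Each machine has a parameter $L\in[\sqrt r,r^{2/3}]$, and we put
$\ell=\lceil10L\rceil$ and $\Gamma=e^{4L}$. Each machine will have
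$\exp(O(\log^2r))$ points. Implied constants are absolute. Note that
$\exp(P\log^2r)=e^{o(L)}$.

\subsection{Frames and realizations}

Every coordinate vector will lie in one of a family of mutually orthogonal
finite-dimensional subspaces, called its \textit{origin}. The
\textit{$k$-pattern} of an atom is the product of its factors in the two modes other
than $k$. For a $k$-pattern $w$, we write $\zeta\otimes w$ for the tensor with $\zeta$
in mode $k$.

\begin{definition}
A \textbf{$k$-frame} is an orthonormal family of real $k$-patterns, each factor of
which lies in one origin. It \textbf{carries} $G$ if $G=\sum_wG_w\otimes w$, the sum
being over the frame. It is \textbf{labeled} if it is indexed as $w_j^t$, with
$j\le n$ and $t\in\mathcal L$, so that the factors of $w^t_j$ and $w_j^{t'}$ in mode $i$
are orthogonal whenever $t_i\ne t'_i$.
\end{definition}

The rank of $G$ is at most the size of any frame that carries it.

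The \textit{machine} on a labeled $k$-frame is defined as follows. Its \textit{base}
consists of $\lceil2n/(\ell b)\rceil$ disjoint networks, and each index $j$ is
assigned to a different port. The base is realized once for each label
$t\in\mathcal L$, by assigning unit vectors to its coordinates. The two coordinates
of the $k$-pattern of port $j$ are realized as the factors of $w_j^t$. Every other
coordinate receives a new origin, and is realized in it in one of two ways.
\begin{itemize}
\item If it belongs to a main or copy cell, its $b^2$ realizations are orthonormal.
\item Otherwise it is realized as $e_{t_i}$, where $i$ is its mode and the $e_t$,
$t\in\F_b$, form a real orthonormal basis of the origin.
\end{itemize}
Any coordinate whose realizations have the second form is called
\textit{aligned}. For every coordinate in mode $i$, the realizations with labels
$t,t'$ are orthogonal when $t_i\ne t'_i$. The box of a realized cell is the product of
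the spans of its coordinates.

\begin{lemma}\label{lem:orth}
In a machine the following hold for the realized objects.
\begin{enumerate}[\upshape (i)]
\item Two distinct cells have $2$-orthogonal boxes, unless they are linked and have
the same label.
\item A point outside a cell is $2$-orthogonal to its box. Distinct points are
$2$-orthogonal.
\item Distinct Fourier atoms are $2$-orthogonal, and each $O_\alpha$ is orthogonal to
all points.
\item A combination of points that is balanced on every block is orthogonal to
$\phi$ and to $T_\phi$ for every Fourier atom $\phi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Two distinct unlinked cells of the base have different origins in mode $k$. In the
other modes only their ports can share origins, and the patterns of the ports are
orthogonal. Two equal or linked cells contain at most one port, so their distinct
coordinates have distinct origins. Since distinct labels differ in at least two
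places, (i) follows. A point with two coordinates in a shared square lies in that
square, which gives (ii).

Distinct Fourier atoms of one cell are $3$-orthogonal. Take Fourier atoms of the
$i$th and $j$th cells sharing a variable. Their inner product in a given mode is a
character sum over $\F_{16}\times\Omega$. It vanishes unless the product of their two
characters restricts to $\psi_i\psi_j$, $\psi'_i\psi'_j$ or $1$, according to the mode.
These three characters are distinct, so this happens in at most one mode. A point of
$\alpha$ has the same inner product with every $\phi_{\alpha,\chi}$, so it is orthogonal
to $O_\alpha$. This proves (iii).

For (iv), the signs are constant on blocks, and $\chi(z_2)\chi(z_3)=\chi(z_1)$ at every
point. So the contraction of a balanced block with two factors of $\phi$ is zero.
\end{proof}

The tensor of a machine will have the form
\begin{equation}\label{eq:M}
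M=\sum_{t\in\mathcal L}\rho^{b[t_1]+[t_2]}M^t ,
\end{equation}
where $M^t$ is the realization with label $t$ of one real combination $M^\flat$ of
points and Fourier atoms of the base. We specify $M^\flat$ and $\rho$ in
Section~\ref{sec:ideal}.

\subsection{Compression}

We construct machines $g=0,1,2,\dots$ on frames for the modes
$k(g)=1,2,3,1,2,3,\dots$. The \textsc{oga} will meet them in the reverse order.
Machine $0$ starts from a $1$-frame of $n_0$ patterns whose factors all have new
origins. Machine $g+1$ is built on the following frame, which carries the tensor of
machine $g$.

A \textit{base pattern} of machine $g$ is a pair of coordinates of one base cell, in
the two modes other than $k(g+1)$. The realizations of all base patterns form a
labeled frame. Indeed, two realizations of one base pattern are orthogonal, since
their labels differ in one of the two modes. Two distinct base patterns have distinct
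origins in some mode. This is clear if their coordinates in mode $k(g)$ differ.
Otherwise their other coordinates are distinct and lie in equal or linked cells. When
$k(g)=1$ or $2$, we use this frame.

When $k(g)=3$ we first compress it. Call a base cell \textit{regular} if its
coordinates in the modes $1,\dots,k(g)$ are all aligned. Call a base pattern regular
if all cells containing it are regular. By \eqref{eq:M} and \eqref{eq:latin}, the
$b^2$ realizations of a regular base pattern may be replaced by the $b$ normalized
patterns $\Lambda'\chi\otimes\chi$ in the same two origins. The result is a $1$-frame
that still carries $M$.

To label a $1$-frame, we color it so that elements of one color share no origin. We
split each color class into groups of size $b^2$, and pad incomplete groups with
patterns that have new origins. These origins count as created with the new machine.

The construction has the following property, which we use for bookkeeping:
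\begin{equation}\label{eq:origins}
\parbox{0.85\linewidth}{The origins used by machine $g$ were created with machines
$g'\le g$. In mode $k(g)$ we have $g'=g$, and in mode $k(g-1)$ we have $g'\ge g-1$.}
\end{equation}
Two base cells \textit{conflict} if their realizations use a common origin.

\begin{lemma}\label{lem:count}
Each base cell conflicts with at most $P$ others. If machine $3s$ is built from a
$1$-frame of size $n$, then the tensor of machine $3s+2$ is carried by a $1$-frame of
size at most $C_1n/b+P\ell$. Here $C_1$ is absolute, and $\ell$ is the largest value
among the three machines.
\end{lemma}

\begin{proof}
An origin is created for at most three base cells. Passing to the next frame or
machine multiplies the number of its users by $O(b^2)$. By \eqref{eq:origins}, it
disappears after at most three machines. A base cell uses $O(b^2)$ origins. This gives
the first claim, and shows that $P$ colors suffice to label a frame.

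So machine $3s$ has at most $n/b^2+P$ indices. A machine with $n'$ indices has at most
$8n'+P\ell$ base cells, and each cell has $N^2$ base patterns. Hence machine $3s+2$ has
$O(n/b^2)+P\ell$ base patterns. An irregular cell is a main cell, a copy cell, a tail
cell with $i=1$, or, when $k(g)>1$, a cell whose port comes from an irregular base
pattern. There are $O(n'/b)+P\ell$ cells of the first three kinds. Hence machine $3s+2$
has $O(n/b^3)+P\ell$ irregular base patterns. Regular base patterns contribute $b$
frame elements each, and irregular ones contribute $b^2$.
\end{proof}

Coloring the realized cells by conflicts and labels gives a useful consequence:
\begin{equation}\label{eq:sparse}
\parbox{0.85\linewidth}{A combination of points and Fourier atoms with coefficients
of modulus at most $\eta$ has spectral norm at most $P\eta$.}
\end{equation}

\section{Amplification via orthogonalization}\label{sec:ideal}

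In this section we specify the tensor of a machine and follow the \textsc{oga} on it in
the absence of noise. Let $\mathcal A$ be the set of all realized Fourier atoms and all
realized points outside the active sets. Its elements other than the late points are
called \textit{early}.

\subsection{The tensor of a machine}

We group the early atoms of the base into \textit{items}, in six stages:
\begin{enumerate}
\item the Fourier atoms;
\item the quadruples of the blocks that contain ports;
\item the ports;
\item all other quadruples;
\item the remaining ordinary points outside the reserves and active sets;
\item the points in the reserves of copy and tail cells, by decreasing index $i$.
\end{enumerate}
Attach each item to one cell that contains it. Let $R_0\le P$ be a radius to be
chosen. Call two items \textit{separated} if no cell within distance $R_0$ of one
conflicts with a cell within distance $R_0$ of the other. An item fails to be separated
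from at most $P$ others. So we may split each stage, and each value of $i$ in stage 6,
into \textit{rounds} of pairwise separated items, using at most $P$ rounds in all.
Number the rounds backwards, so that the last has number $\iota=1$.

The tensor $M^\flat$ is the sum of the following terms.
\begin{itemize}
\item Each item of round $\iota$, with coefficient $\rho^{-b^2\iota}$, multiplied by
$\Gamma$ in stages 1 and 2.
\item Each point in the active set of a variable $J_{j,i}$, with coefficient $1/m_2$.
\item Each late point, with coefficient $2/m_1$ in main cell $1$ and $-1/m_1$ in the
other main cells.
\end{itemize}
In this sum every ordinary point $x$ is replaced by the balanced tensor $\hat x$ of
Lemma~\ref{lem:balance}. We take $\rho$ to be a sufficiently large negative power of $b$.
Thus $M$ is a combination of Fourier atoms plus a combination $R$ of points that is
balanced on every block. The coefficients assigned to the rounds and labels are
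$e^{\pm o(L)}$, apart from the factor $\Gamma$.

\begin{definition}
An ordering of $\mathcal A$ is \textbf{admissible} if it obeys these rules. The early
atoms come first, round by round. Within a round, the labels come by decreasing weight
in \eqref{eq:M}. Within a round and label, the points of quadruples come by decreasing
modulus of their coefficients $4,-3,-2,1$. Finally, in each realized network the late
points come by increasing $j$.
\end{definition}

\subsection{The run without noise}

We need some estimates for the equations \eqref{eq:network}. In one realized network,
let $U$ be any set of points that contains the active sets and the late points. Let $H$
be the matrix whose rows are the vectors $h_\alpha$ restricted to $U$.

For every $\alpha$ there is a vector on $U$ that is orthogonal to all rows except
$h_\alpha$, has inner product $1$ with $h_\alpha$, has norm at most $P$, and is supported
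within distance $P$ of $\alpha$. For a main cell, use its reserve. For the copy or tail
cell $(j,i)$, set $J_{j,1},\dots,J_{j,i}$ or $W_{j,1},\dots,W_{j,i}$ equal to $1$, and
correct the main equations with $Y_j$ and $Y_{j+1}$. It follows that
\begin{equation}\label{eq:gram}
P^{-1}I\preceq HH^{\mathsf T}\preceq PI .
\end{equation}
The off-diagonal entries of $HH^{\mathsf T}$ vanish except between linked cells. A
Neumann series, as in \cite{DMS}, shows that the projector
$\Psi=H^{\mathsf T}(HH^{\mathsf T})^{-1}H$ satisfies
\begin{equation}\label{eq:decay}
\lvert\Psi(x,x')\rvert\le Pe^{-\operatorname{dist}(x,x')/P}.
\end{equation}
There are at most $P(n+1)$ cells within distance $n$ of a cell. So the rows of $\Psi$ have
$\ell^1$-norm at most $P$.

\begin{lemma}\label{lem:run}
Let $F$ be the projection of $M$ onto the orthogonal complement of a proper initial
segment of an admissible ordering. Then $F$ satisfies the hypotheses of
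Lemma~\ref{lem:peaks} with $\lambda\ge e^{-o(L)}$, and each peak is an admissible next
atom. If the next atom is early, then $\nm F\le\exp(O(\log^2r))\lambda$. Moreover
$M\in\operatorname{span}\mathcal A$.
\end{lemma}

\begin{proof}
We treat the Fourier atoms, the early points and the late points in turn.

\textit{Fourier atoms.} By Lemma~\ref{lem:orth}, $F$ is $M$ with the selected Fourier
terms deleted. Let $F^0$ consist of the remaining terms of the current round and label.
These are mutually $3$-orthogonal. All other coefficients are $O(\rho\lambda)$, so
\eqref{eq:sparse} gives $\nm{F^1}_\sigma\le P\rho\lambda\le\kappa\lambda$.
Lemma~\ref{lem:orth} gives $F^1\perp T_a$ for every peak $a$.

\textit{Early points.} Once all Fourier atoms are selected, $F=(I-\Psi)R_U$. Here $U$ is
the set of unselected points, $R_U$ is the restriction of $R$, and $\Psi$ acts on each
realized network separately. In particular $F$ is a combination of points, so
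$F\perp T_x$ for every point $x$.

Let $F^0$ be the unselected part of the items of the current round and label, with their
coefficients. It is simple. The guards of a block are selected before its ordinary
points, so $R_U-F^0$ has coefficients $O(\rho\lambda)$. By \eqref{eq:decay} and
\eqref{eq:sparse}, $(I-\Psi)(R_U-F^0)$ has spectral norm at most $P\rho\lambda$.

It remains to bound $\Psi F^0$. For a point $x$ of $F^0$, the norm $\nm{\Psi x}$ is the
least norm of a vector $v$ on $U$ with $Hv=Hx$. In stages 2 to 5, $Hx$ has at most three
nonzero entries, and we may spread $v$ evenly over the corresponding reserves. In stage
6, let $x$ lie in the copy or tail cell $(j,i)$. Put total $1$ on the active set of
$J_{j,i}$ or $W_{j,i}$. This disturbs at most two other equations, whose reserves are
still in $U$ and can correct them. In both cases $\nm{\Psi x}\le2/\sqrt{m_1}$.

An item has at most $64$ points. By \eqref{eq:constants}, its contribution to
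$\Psi F^0$ has norm at most $\kappa\lambda/3$. Truncate each contribution to distance
$R_0$ from its item. The truncations lie in mutually $3$-orthogonal boxes, since the items
are separated. So their sum has spectral norm at most $\kappa\lambda/3$. By
\eqref{eq:decay} and \eqref{eq:sparse}, the remainder has spectral norm at most
$Pe^{-R_0/P}\lambda$. Choosing $R_0$ and then $\rho$ gives
$\nm{F-F^0}_\sigma\le\kappa\lambda$.

In both cases so far, $F$ has coefficients at most $P\lambda$. This gives the bound on
$\nm F$.

\textit{Late points.} Consider one realized network, and divide by the weight of its
label. Suppose the reserves of main cells $1,\dots,j-1$ are selected, and $q\ge1$ points
remain in the reserve of main cell $j$. By symmetry, $F$ is constant on each active set and
on the remaining part of each reserve. It satisfies \eqref{eq:network}, so the $W$'s
vanish and $J_1=\dots=J_{j-1}=0$. The values $J_j,\dots,J_{2\ell}$ minimize the squared
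distance to $R_U$, which up to an additive constant is
\[
\mu\sum_{i\ge j}(J_i-1)^2+q\Bigl(\frac{2J_j}q-y\Bigr)^2
+\frac1{m_1}\sum_{i>j}(2J_i-3J_{i-1}+1)^2,
\]
where $\lvert y\rvert\le2/m_1$. This is at most $16$ when all $J_i=1$. Hence
$\lvert J_i-1\rvert\le4/\sqrt\mu\le0.02$ for $i\ge j$. So $F$ has coefficients at least
$1.9/m_1$ on the current reserve, and of modulus at most $1.1/m_1$ on the later ones. Its
part on each active set has norm at most $2/\sqrt{m_2}\le\kappa/m_1$.

Now let $F^0$ be the part of $F$ on the late points of all realized networks. These points
are mutually $3$-orthogonal, and so are the squares of the variables $J_{j,i}$. Hence
$F^0$ is simple, all its peaks lie in current reserves, and
$\nm{F-F^0}_\sigma\le\kappa\lambda$. When all late points of a network are selected,
\eqref{eq:network} forces $F$ to vanish on it. So $M\in\operatorname{span}\mathcal A$.
\end{proof}

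\subsection{The coefficients of the ports}

For $a\in\mathcal A$, let $\lambda_a=\ip Fa$, where $F$ is the residual just before $a$ is
selected. For a port $x$ of a machine on a $k$-frame, let $x^0$ be a guard in the block of
$x$ that has the same coordinate in mode $k$.

\begin{lemma}\label{lem:gain}
The matrix whose columns are the early atoms has smallest singular value at least $1/P$.
For all of $\mathcal A$ it is at least $e^{-O(L)}$. Write $M=\sum_{a\in\mathcal A}c_aa$. For
each port $x$, the number $\lambda_x$ is the same for all admissible orderings, and
\[
\Bigl\lvert1-\frac{c_x}{\lambda_x}\Bigr\rvert\ge e^{4L-o(L)},\qquad
\Bigl\lvert1-\frac{c_{x^0}}{\lambda_{x^0}}\Bigr\rvert
\le e^{-4L+o(L)}\Bigl\lvert1-\frac{c_x}{\lambda_x}\Bigr\rvert .
\]
\end{lemma}

\begin{proof}
A combination of atoms of $\mathcal A$ splits orthogonally into a part in
$\bigoplus O_\alpha$ and a part $\sum\nu_\alpha h_\alpha+\sum c_xx$. It suffices to bound
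$\nu$ in terms of the second part, since the $c_x$ are then bounded too. If no late point
occurs, restrict to the active sets and late points and use \eqref{eq:gram}.

In general, restrict to the active sets. The coefficient on the active set of a variable is
the signed sum of the $\nu_\alpha$ over the cells that contain it. When we add these
coefficients over $J_{j,1},\dots,J_{j,K}$, the copy cells cancel, leaving
$3\nu_{j+1}-2\nu_j$. Here $\nu_j$ belongs to main cell $j$, and $\nu_{2\ell+1}=0$. This
determines the $\nu_j$ with a loss of $e^{O(\ell)}$. The remaining $\nu_\alpha$ follow
successively along the copy and tail cells. This proves the first two claims.

Apply the same equations to $R$, divided by the weight of the label. We get
$3\nu_{j+1}-2\nu_j=\mu$, so that $\nu_j\le-(\mu/2)(3/2)^{2\ell-j}$. We also get
$\nu_\alpha=-\nu_j$ for every tail cell $\alpha=(j,i)$. Restoring the weight, each cell with a
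port has $\lvert\nu_\alpha\rvert\ge(3/2)^\ell e^{-o(L)}\ge e^{4L-o(L)}$. Furthermore
\[
c_x=\ip Rx-\nu_\alpha,\qquad c_{x^0}=\ip{R}{x^0}-\nu_\alpha .
\]
The numbers $\ip Rx$ and $\lambda_x$ have modulus $e^{\pm o(L)}$, while $\ip R{x^0}$ and
$\lambda_{x^0}$ have modulus $\Gamma e^{\pm o(L)}$. Both inequalities follow.

Until the end of stage 3, each selected point belongs to only one cell. The vectors
$h_\alpha$ restricted to $U$ are then still mutually orthogonal. So $\lambda_x$ depends only on
which points of the cell of $x$ precede it, and these are the guards of its block.
\end{proof}

\section{Propagation of noise}\label{sec:noise}

We now choose noise that one machine converts into the next. Fix machine $g$, with mode
$k=k(g)$ and parameter $L$. Let $G=\sum_wG_w\otimes w$ be a multiple of the tensor of machine
$g-1$ with $\nm G\le e^L$, or let $G=0$ if $g=0$. Each frame element $w$ is the $k$-pattern of
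a realized port $x$. Let $w^0$ be the $k$-pattern of $x^0$, and define
\begin{equation}\label{eq:seed}
Z_g=\sum_w\zeta_w\otimes(w-w^0),\qquad\zeta_w=\frac{G_w}{1-c_x/\lambda_x}.
\end{equation}
Lemma~\ref{lem:gain} gives $\nm{Z_g}\le e^{-2L}$. Put $E=\sum_{g'<g}Z_{g'}$. Let $S_0$ be the span
of the sets $\mathcal A$ of all the machines $g'>g$.

We record three consequences of \eqref{eq:origins}.
\begin{enumerate}[(a)]
\item The boxes of the machines $g'\ge g+2$ are $2$-orthogonal to those of machine $g$, in the
modes $k(g')$ and $k(g'-1)$. The boxes of machine $g+1$ are orthogonal to them in mode $k(g+1)$.
\item $E$ lies in a box that is $2$-orthogonal to those of machine $g$, in the modes $k(g)$ and
$k(g-1)$.
\item The $\zeta_w$ are orthogonal to the coordinates of machine $g$. All of $E$,
$\zeta_w\otimes w$ and $\zeta_w\otimes w^0$ are orthogonal to $S_0$.
\end{enumerate}

The state of the \textsc{oga} is a pair $(S,\widetilde F)$, consisting of the span of the
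selected atoms and the residual $\widetilde F\perp S$.

\begin{proposition}\label{prop:step}
There are absolute constants $C_2$ and $C_3\ge2$ with the following property. Put
$\Theta=e^{C_2L}$ and $\delta=e^{-C_3L}$. Then $\nm{\Theta M}\le e^{C_3L}$. Suppose that $\nm E\le1$
and that the \textsc{oga} is in a state with
\[
\nm{\pi_S-\pi_{S_0}}\le\delta,\qquad\nm{\widetilde F-(\Theta M+Z_g+E)}\le\delta .
\]
Then the residual has norm at least $1$ before each of the next $\lvert\mathcal A\rvert$ steps.
After them the state $(S',\widetilde F')$ satisfies
\[
\nm{\pi_{S'}-\pi_{S_0+\operatorname{span}\mathcal A}}\le e^{-L},\qquad
\nm{\widetilde F'-(G+E)}\le e^{-L}.
\]
\end{proposition}

\begin{proof}
Write $B$ for quantities bounded by $e^{O(L)}$, where the implied constant does not depend on
$C_2$ or $C_3$. Put $\Delta=\widetilde F/\Theta-M$ and $\varepsilon=3/\Theta$, so that
$\nm\Delta\le\varepsilon$. We show by induction that the selected atoms are, up to phases,
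$a_i+\tau_i+O(\nm{\tau_i}^2)$. Here $a_1,a_2,\dots$ is an admissible ordering,
$\tau_i\in T_{a_i}$, and $\nm{\tau_i}\le B(\varepsilon+\delta)$.

\textit{Linearization.} Suppose this holds for $i\le n$, and put $\tau=\max_{i\le n}\nm{\tau_i}$.
Let $F_n=M-\sum_{i\le n}c_i^na_i$ be the residual without noise. Let $a_1^n,\dots,a_n^n$ be the
basis dual to $a_1,\dots,a_n$ in their span. Let $Q_n$ be the projector onto the orthogonal
complement of $S_0+\operatorname{span}(a_1,\dots,a_n)$.

The true residual $\widetilde F_n$ is the least squares residual of $\widetilde F$ against the
selected atoms projected onto $S^\perp$. These projections are
$a_i+(I-\pi_{S_0})\tau_i+O(\delta+\tau^2)$, and $\pi_{S_0}\Delta=O(B\delta)$. Differentiating the normal
equations, and using Lemma~\ref{lem:gain} to bound the remainder, we get
\begin{equation}\label{eq:linear}
\frac{\widetilde F_n}\Theta-F_n
=Q_n\Bigl(\Delta-\sum_{i\le n}c_i^n\tau_i\Bigr)-\sum_{i\le n}\ip{F_n}{\tau_i}a_i^n
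+O\bigl(B(\delta+\varepsilon^2+\tau^2)\bigr).
\end{equation}
For large $C_2$ and $C_3$, Lemmas~\ref{lem:run} and \ref{lem:peaks} apply. They show that the next
selection is near an admissible atom $a_j$, $j=n+1$, and that
\begin{equation}\label{eq:system}
\tau_j=D_{a_j}^{-1}\Pi_{a_j}\Bigl[Q_n\Bigl(\Delta-\sum_{i<j}c_i^n\tau_i\Bigr)
-\sum_{i<j}\ip{F_n}{\tau_i}a_i^n\Bigr]+O\bigl(B(\delta+\varepsilon^2+\tau^2)\bigr).
\end{equation}
This is a triangular real-linear system for the $\tau_j$. It has far more than $L$ unknowns, but we
claim that its inverse has norm at most $B$.

\textit{Locality.} We show that $\tau_i$ does not occur in the equation for $\tau_j$ in two
cases. The first is when $a_i,a_j$ belong to different items of one round and label. The second
is when they are late points of different realized cells. In both cases $a_i$ and $a_j$ are
$3$-orthogonal, so $T_{a_i}\perp T_{a_j}$. It remains to treat the selected atoms and $S_0$.

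If $a_i,a_j$ are Fourier atoms, then all the selected atoms are orthogonal to $T_{a_i}$ and
$T_{a_j}$, by Lemma~\ref{lem:orth}. Suppose they are points. Then $F_n$ is a combination of points,
so $\ip{F_n}{\tau_i}=0$. The projection of $\tau_i$ onto the span of the selected atoms lies in the sum
of the $O_\alpha$ over the cells containing $a_i$. None of these cells contains $a_j$, so this
projection is orthogonal to $T_{a_j}$.

As for $S_0$, by (a) only machine $g+1$ matters, and only the directions $v\otimes p$ in
$T_{a_i}$, where $p$ is the $k(g+1)$-pattern of $a_i$. Such a direction has the same inner products
with the atoms of machine $g+1$ as $\sum_w\ip pw\,v_w\otimes w$. Here $w$ runs over the frame of
machine $g+1$, and $v_w$ is the projection of $v$ onto the coordinates of the cell $\alpha(w)$ with port
pattern $w$. The tensor $v_w\otimes w$ is a multiple of that port plus a tensor orthogonal to all points
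and to the boxes of all other cells. So its projection onto $S_0$ lies in the span of the port and
$O_{\alpha(w)}$.

Therefore $\pi_{S_0}T_{a_i}\perp\pi_{S_0}T_{a_j}$, unless the patterns of $a_i$ and $a_j$ are both
non-orthogonal to one frame element. In the first case, this would force their cells to conflict.
In the second case it is impossible, because main cells are irregular, so the two patterns are
themselves distinct frame elements.

\textit{The inverse.} Take $\lambda_{a_i}\tau_i$ as the unknowns. The coefficient of $a_i$ in
$F_{i-1}-F_n$ is $c_i^n$, and $\nm{F_n}\le\nm{F_{i-1}}$. So the coupling from $i$ to $j$ has norm
\[
O\bigl(\nm{a_i^n}\,\nm{F_{i-1}}/\lvert\lambda_{a_i}\rvert\bigr).
\]
By Lemmas~\ref{lem:run} and \ref{lem:gain}, this is $\exp(O(\log^2r))$ if $a_j$ is early, and at most
$B$ in general. By locality, a chain of nonzero couplings contains at most $64$ atoms from each round
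and label, and at most $m_1$ late points. Summing over all chains bounds the inverse by
$\exp(P\log^2r)B^{O(m_1)}$, which is again $e^{O(L)}$.

Thus $\nm{\tau_j}\le B(\varepsilon+\delta+\tau^2)$, which closes the induction when $C_2$ and $C_3$ are large.
The assertion about $\pi_{S'}$ follows from Lemma~\ref{lem:gain}. The residuals have norm at least
$\Theta e^{-o(L)}\ge1$ by Lemma~\ref{lem:run}.

\textit{The output.} Replace $\Delta$ by $(Z_g+E)/\Theta$ in \eqref{eq:system} and drop the remainder.
This changes the solution by $O(B(\delta+\varepsilon^2))$. We claim that the new solution is
\[
\tau_x=\frac{\zeta_w\otimes w}{\Theta\lambda_x}\ \text{ at each port }x,\qquad
\tau_{x^0}=-\frac{\zeta_w\otimes w^0}{\Theta\lambda_{x^0}},\qquad\tau_a=0\ \text{ otherwise}.
\]
By (b) and (c), $Q_n$ fixes $E$, $Z_g$ and these tilts, the terms $\ip{F_n}{\tau_i}$ vanish, and
$\Pi_aE=0$ for all $a\in\mathcal A$. Among the atoms of $\mathcal A$, only $x$ and the Fourier atoms of its
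cell have a $k$-pattern that is not orthogonal to $w$. The same holds for $x^0$ and $w^0$. Since $x$ and
$x^0$ share their coordinate in mode $k$, the pattern of each of these Fourier atoms is orthogonal to
$w-w^0$. The Fourier atoms are selected before $x$ and $x^0$, so their tilts vanish. The values at $x$ and
$x^0$ come from the last assertion of Lemma~\ref{lem:peaks}. This proves the claim.

At the end $F_n=0$. So \eqref{eq:linear} gives
\[
\widetilde F'=E+\sum_w\zeta_w\otimes\Bigl[\Bigl(1-\frac{c_x}{\lambda_x}\Bigr)w
-\Bigl(1-\frac{c_{x^0}}{\lambda_{x^0}}\Bigr)w^0\Bigr]+O(B\Theta\delta+B/\Theta).
\]
By \eqref{eq:seed}, the terms in $w$ add up to $G$. By Lemma~\ref{lem:gain}, the terms in $w^0$ have total
norm at most $e^{-4L+o(L)}\nm G\le e^{-2L}$. Choosing $C_2$ and then $C_3$ large makes the remainder at most
$e^{-2L}$.
\end{proof}

\section{Nonexistence of polynomial bounds}\label{sec:proof}

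It remains to put the machines together. Each one multiplies $L$ by an absolute constant, while every
three divide the size of the frame by about $b$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let
\[
s=\Bigl\lfloor\frac{\log r}{18\log C_3}\Bigr\rfloor,\qquad
L_g=C_3^g\sqrt r,\qquad n_0=\lfloor(b/C_1)^s\rfloor .
\]
Then $L_{3s}\le r^{2/3}$, and $r^{c\log r}\le n_0\le\exp(O(\log^2r))$ for an absolute $c>0$. Construct the
machines $g=0,\dots,3s-1$, with parameters $L_g$, tensors $M_g$ and scales $\Theta_g=e^{C_2L_g}$.
Lemma~\ref{lem:count} shows that each has $\exp(O(\log^2r))$ points, as we assumed. Define $Z_g$ by
\eqref{eq:seed} with $G=\Theta_{g-1}M_{g-1}$, which has norm at most $e^{L_g}$. Put
\[
f=\Theta_{3s-1}M_{3s-1}+\sum_{g<3s}Z_g .
\]
Then $\nm f\le e^{L_{3s}}+1\le e^{r/4}$. By Lemma~\ref{lem:count}, the first summand has rank at most
\[
(C_1/b)^sn_0+O(Pr^{2/3})\le r .
\]
Hence $\sigma_r(f)\le\sum_ge^{-2L_g}\le e^{-\sqrt r}$.

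The initial state $(\{0\},f)$ satisfies the hypothesis of Proposition~\ref{prop:step} for machine $3s-1$.
The conclusion for machine $g$ is the hypothesis for machine $g-1$, because $L_g=C_3L_{g-1}$. So the
\textsc{oga} runs through all the machines in turn, with residual of norm at least $1$. Machine $0$ alone
has more than $n_0$ atoms. Therefore $\nm{f_m}\ge1$ for all $m\le n_0$.
\end{proof}

\section{Further work}

The number of iterations that the \textsc{oga} needs to come within a factor $2$ of $\sigma_r(f)$ lies between
$r^{c\log r}$ and $r^{O(dr^d)}$, and we do not know the true order. Our construction stops after
$O(\log r)$ machines because each must be accurate enough to produce the next. Removing this loss might give
an exponential lower bound. The examples also use carefully designed noise. It remains open whether a
polynomial Lebesgue-type inequality holds when the noise is random.

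\end{document}
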